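\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}

\newcommand\ch{\operatorname{ch}}
\newcommand\xp{\chi_{\mathrm P}}
\newcommand\cT{\mathcal{T}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmgeneral}{Theorem~\ref{thm:general}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Counterexamples to the online Ohba conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{chromatic-paintable} if its paint number (online choice number) equals its chromatic number. The online Ohba conjecture of Huang, Wong, and Zhu states that every graph $G$ with at most $2\chi(G)$ vertices is chromatic-paintable. We disprove the conjecture, and also its weakening to $(2-o(1))\chi(G)$ vertices: for all large $k$, some complete $k$-partite graph with at most $1.99996k$ vertices is not $k$-paintable. No fixed number of extra colors repairs the conjecture, since for all large $k$ some $k$-chromatic graph with fewer than $2k$ vertices has paint number greater than $k+\frac12\log_2\log_2k-4$. By the theorem of Noel, Reed, and Wu, all of these graphs are $k$-choosable. In the proofs, Lister forces Painter to give priority to a clique and then controls how often the other vertices are rejected.
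\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ is \emph{$k$-choosable} if, however its vertices are given lists of $k$ colors, it has a proper coloring in which each vertex takes a color from its own list. The smallest such $k$ is the \emph{choice number} $\ch(G)$, a parameter due to Vizing~\cite{vizing} and to Erd\H{o}s, Rubin, and Taylor~\cite{ERT}. In the online variant of Schauz~\cite{schauz} and Zhu~\cite{zhu}, the lists are revealed one color at a time.

\begin{definition}
In the \emph{$k$-paintability game} on $G$, every vertex starts uncolored and holds $k$ \emph{tokens}. In each round, Lister \emph{marks} a set of uncolored vertices and takes one token from each. Painter then colors an independent subset of the marked set, and the other marked vertices are \emph{rejected}. Lister wins if some round ends with an uncolored vertex that has no tokens. Painter wins if all vertices are colored before this happens.

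If Painter can force a win, then $G$ is \emph{$k$-paintable}. The smallest such $k$ is the \emph{paint number} $\xp(G)$.
\end{definition}

Every graph satisfies $\chi(G)\le\ch(G)\le\xp(G)$. We call $G$ \emph{chromatic-choosable} when $\ch(G)=\chi(G)$ and \emph{chromatic-paintable} when $\xp(G)=\chi(G)$. We write $K_{r*a,\,s*b}$ for the complete multipartite graph with $a$ parts of size $r$ and $b$ parts of size $s$.

Ohba~\cite{ohba} conjectured that a graph is chromatic-choosable when it has at most $2\chi(G)+1$ vertices. Reed and Sudakov~\cite{RS} proved this for graphs with at most $(2-o(1))\chi(G)$ vertices, and Noel, Reed, and Wu proved it in full.

\begin{theorem}[\cite{NRW}]\label{thm:NRW}
If $|V(G)|\le2\chi(G)+1$, then $\ch(G)=\chi(G)$.
\end{theorem}

Kim, Kwon, Liu, and Zhu~\cite{KKLZ} showed that $K_{3*1,\,2*(k-1)}$, which has $2k+1$ vertices, is not $k$-paintable when $k\ge3$. The online version of Ohba's conjecture therefore allows one vertex fewer.

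\begin{conj}[Huang, Wong, and Zhu~\cite{HWZ}]\label{conj}
If $|V(G)|\le2\chi(G)$, then $\xp(G)=\chi(G)$.
\end{conj}

The conjecture holds for $K_{2*k}$~\cite{HWZ,KKLZ}. Kozik, Micek, and Zhu~\cite{KMZ} proved it for graphs with independence number at most 3 and for graphs with at most $\chi(G)+\sqrt{\chi(G)}$ vertices. Carraher, Loeb, Mahoney, Puleo, Tsai, and West~\cite{CLMPTW} raised the latter bound to $\chi(G)+2\sqrt{\chi(G)-1}$. Chang, Chen, Guo, and Huang~\cite{CCGH} obtained linear bounds for complete multipartite graphs with bounded independence number. Recently, Sikora~\cite{sikora} studied the corresponding problem for the Alon--Tarsi number, which is an upper bound on the paint number. To our knowledge, the graphs of~\cite{KKLZ} have until now been the smallest $k$-chromatic graphs known not to be $k$-paintable.

Our main result lowers their order $2k+1$ by an amount linear in $k$.

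\begin{theorem}\label{thm:main}
For every $k\ge1191$, there is a complete $k$-partite graph with at most
\[ \left(2-\frac1{23821}\right)k+6\cdot10^7 \]
vertices that is not $k$-paintable.
\end{theorem}

Thus the theorem of Reed and Sudakov has no online analogue either.

\begin{cor}\label{cor:main}
Conjecture~\ref{conj} fails for every chromatic number $k\ge1.5\cdot10^{12}$. For all sufficiently large $k$, it fails for a $k$-chromatic graph with at most $1.99996k$ vertices.
\end{cor}

The counterexamples are explicit. For instance, for every $m>1.2\cdot10^9$, the graph $K_{m*1191,\,1*1191(m-2)}$ has exactly $2\chi$ vertices and is not chromatic-paintable. The proofs use no computer search.

Our argument has a parallel in the framework that Loeb, Mahoney, Reiniger, and Wise~\cite{LMRW} developed for dynamic coloring of embedded graphs. In their \emph{$G'$-first strategies}, Painter's response always contains a winning response for the game on a smaller graph $G'$, and the outcome is decided by counting the rejections of each vertex outside $G'$. They use this count to prove upper bounds, and we use a similar count for Lister. When $G'$ is a clique with few tokens to spare, Lister can force Painter to play $G'$-first. He then chooses the rejection counts outside $G'$ so that the remaining vertices cannot be colored even from lists announced in advance.

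Section~\ref{sec:framework} describes this strategy. Section~\ref{sec:schedule} reduces the search for suitable rejection counts to a problem about weighted families of lists. In Section~\ref{sec:construction}, we construct such families and prove Theorem~\ref{thm:main}. In Section~\ref{sec:general}, we iterate the construction to show that the conjecture remains false with extra tokens, and for graphs with fixed independence number and large chromatic number.

\begin{theorem}\label{thm:general}
Let $t$ be a nonnegative integer.
\begin{enumerate}
\item If $k\ge2^{2^{2t+8}}$, then some complete $k$-partite graph $G$ with fewer than $2k$ vertices has $\xp(G)>k+t$.
\item For some $m$, there are infinitely many graphs $G$ with independence number $m$ such that $|V(G)|\le2\chi(G)$ and $\xp(G)>\chi(G)+t$.
\end{enumerate}
\end{theorem}

Duraj, Gutowski, and Kozik~\cite{DGK} used complete bipartite graphs to prove that $\xp(G)-\ch(G)$ is unbounded. Theorems~\ref{thm:NRW} and~\ref{thm:general} show that it is unbounded already for chromatic-choosable graphs.

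\section{Framework for Lister's Strategy}\label{sec:framework}

We write $[n]$ for $\{1,\dots,n\}$. We allow Lister to mark the empty set, since such a round changes nothing. In a complete multipartite graph, each response by Painter lies within one part.

For positive integers $k$, $a$, and $M$ with $k\ge a$, let
\[ G(k,a,M)=K_{(M+1)*a,\,1*(k-a)}. \]
This graph has chromatic number $k$ and order $k+aM$. It satisfies the hypothesis of Conjecture~\ref{conj} exactly when $aM\le k$.

Lister plays in two phases. The first leaves a set of uncolored vertices with few tokens in each large part. The second presents lists to those vertices. We begin with the lists.

\begin{definition}
A \emph{template} is a nonempty finite multiset of nonempty finite sets of colors, called its \emph{lists}. A \emph{cover} of a template is a set of colors that meets each of its lists. For a finite family $\cT$ of templates, the \emph{packing number} $\nu(\cT)$ is the largest number of pairwise disjoint sets each of which covers some template in $\cT$. Several of these sets may cover the same template. The empty family has packing number 0.
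\end{definition}

If the lists on each part of a complete multipartite graph form a template in $\cT$, then a coloring from these lists yields disjoint covers, one for each part. Hence there is no such coloring when there are more than $\nu(\cT)$ parts.

The next definition records which vertices Lister leaves unmarked in the first phase.

\begin{definition}
Let $\Omega$ be a finite set, and let $X_1,\dots,X_q$ be subsets of $\Omega$. For $x\in\Omega$ and $j\in[q]$, let $c_j(x)$ be the number of indices $i\le j$ with $x\in X_i$. The sequence $X_1,\dots,X_q$ is a \emph{$\cT$-schedule of length $q$ on $\Omega$} if for each $j\in[q]$ there are a template $T_j\in\cT$ and a bijection $x\mapsto L_j(x)$ from $X_j$ to the lists of $T_j$ such that
\[ c_j(x)\le|L_j(x)|\qquad\text{for all }x\in X_j. \]
\end{definition}

A schedule on $\Omega$ is also a schedule on every finite superset of $\Omega$.

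\begin{lemma}\label{lem:lister}
Let $t\ge0$ and $k\ge a>\nu(\cT)+t$ be integers. If there is a $\cT$-schedule of length $k+t$ on a set of size $M$, then $G(k,a,M)$ is not $(k+t)$-paintable.
\end{lemma}

\begin{proof}
Let $q=k+t$, and let $X_1,\dots,X_q$ be a $\cT$-schedule on a set $\Omega$ of size $M$. Write the large parts as $A_i=\{y_i\}\cup(\{i\}\times\Omega)$ for $i\in[a]$. Let $G'$ be the $k$-clique formed by $y_1,\dots,y_a$ and the parts of size 1. Suppose that Painter has a winning strategy when each vertex has $q$ tokens, and that she follows it.

\smallskip
\textbf{Phase 1.} In round $j$, for $j\in[q]$, Lister marks every uncolored vertex with the following exception. For each $i$ such that $y_i$ is uncolored at the start of the round, he leaves $\{i\}\times X_j$ unmarked.

Each vertex of $G'$ is marked in every round until it is colored, so Painter colors all of $G'$ during these $q$ rounds. No two vertices of $G'$ are colored in the same round. Hence in exactly $t$ of the rounds she colors no vertex of $G'$; call these rounds \emph{spare}. Call $A_i$ \emph{intact} if none of its vertices is colored in a spare round. Each response lies within one part, so at least $a-t$ large parts are intact.

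Let $A_i$ be intact, and let $j=j(i)$ be the round in which $y_i$ is colored. In every other round that is not spare, Painter colors a vertex of $G'$ outside $A_i$. Thus round $j$ is the only round of Phase~1 in which she colors anything in $A_i$. The vertices of $\{i\}\times X_j$ are unmarked in that round, so they are still uncolored when Phase~1 ends. Call them the \emph{survivors} of $A_i$.

A survivor $(i,x)$ is unmarked in exactly $c_j(x)$ of the first $j$ rounds, and it is marked in all later rounds of Phase~1. It is therefore rejected exactly $q-c_j(x)$ times and keeps $c_j(x)$ tokens. Assign it the list $L_j(x)$. Now the lists on the survivors of $A_i$ form the template $T_{j(i)}$, and no survivor has more tokens than its list has colors.

\smallskip
\textbf{Phase 2.} Lister plays one round for each color $\gamma$ that appears in $\cT$. In that round he marks the uncolored survivors whose lists contain $\gamma$. A survivor that stayed uncolored throughout this phase would run out of tokens, so Painter colors every survivor.

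For each intact part $A_i$, let $Z_i$ be the set of colors in whose rounds a survivor of $A_i$ is colored. The set $Z_i$ covers $T_{j(i)}$. The sets $Z_i$ are pairwise disjoint, since each response lies within one part. Hence $\nu(\cT)\ge a-t$, a contradiction.
\end{proof}

To disprove Conjecture~\ref{conj}, it therefore suffices to find a schedule of length at least $(\nu(\cT)+1)M$ on a set of size $M$. The simplest schedule falls short by $M$ rounds.

\begin{ex}\label{ex:singles}
Let $\cT$ consist of one template whose only list is $[h]$, so that $\nu(\cT)=h$. Using each one-element subset of $\Omega$ exactly $h$ times gives a schedule of length $hM$. For $M\ge2$ and $k=hM$, Lemma~\ref{lem:lister} shows that $G(k,h+1,M)$ is not $k$-paintable. This graph has $2k+M$ vertices. When $M=2$, it is $K_{3*(k/2+1),\,1*(k/2-1)}$, one of the standard examples showing that Theorem~\ref{thm:NRW} is sharp.
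\hfill$\blacksquare$
\end{ex}

\begin{rem}
The proof of Lemma~\ref{lem:lister} does not apply to choosability. Lister stops omitting vertices of $A_i$ once he sees that $y_i$ is colored, and the lists that he later presents on $A_i$ depend on the round in which this happened. A list assignment cannot use this information.
\end{rem}

\section{Scheduling Arguments}\label{sec:schedule}

An element of $\Omega$ can be assigned a list of size at most $\ell$ only on its first $\ell$ appearances. Hence a schedule on $M$ elements uses at most $\ell M$ such lists. In this section we show that, for large $M$, this is essentially the only restriction.

\begin{definition}
A \emph{weighted family} is a finite family $\cT$ of templates in which each member $T$ has a positive rational weight $w(T)$. Its \emph{weight} and \emph{mass} are
\[ W=\sum_{T\in\cT}w(T)\qquad\text{and}\qquad\mu=\sum_{T\in\cT}w(T)\,|T|, \]
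where $|T|$ is the number of lists in $T$. Its \emph{load} at a positive integer $\ell$ is
\[ \lambda(\ell)=\sum_{T\in\cT}w(T)\,\bigl|\{L\in T:|L|\le\ell\}\bigr|, \]
where lists are counted with multiplicity. The family is \emph{feasible} if $\lambda(\ell)\le\ell$ for all $\ell\ge1$.
\end{definition}

\begin{lemma}\label{lem:schedule}
Let $\cT$ be a nonempty feasible family with weight $W$ and mass $\mu$. Let $D$ be a positive integer such that $Dw(T)$ is an integer for all $T\in\cT$. For every $q\ge1$, there is a $\cT$-schedule of length $q$ on a set of size at most $q/W+D\mu$.
\end{lemma}

\begin{proof}
Let $N=DW$, and let $S_1,\dots,S_N$ be a sequence containing $Dw(T)$ copies of each template $T$. These copies have $D\mu$ lists in total. Number the lists from 1 to $D\mu$ in nondecreasing order of size. If list number $s$ has size $\ell$, then $s\le D\lambda(\ell)\le D\ell$. Thus
\begin{equation}\label{eq:size}
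\text{list number $s$ has size at least $\ceil{s/D}$.}
\end{equation}

The elements of $\Omega$ will be integers. Write each $j\in[q]$ as $j=pN+r$ with $p\ge0$ and $r\in[N]$, and call $p$ the \emph{period} of $j$. Put $T_j=S_r$ and
\[ X_j=\{pD-s: \text{list number $s$ belongs to $S_r$}\}, \]
and let $L_j(pD-s)$ be list number $s$.

Fix $x=pD-s\in X_j$. In a period $p'$, the element $x$ can appear only by being assigned list number $p'D-x$, which equals $s-(p-p')D$. Hence $x$ appears at most once in period $p'$, and it does not appear unless $s-(p-p')D\ge1$. At most $\ceil{s/D}$ periods $p'\le p$ satisfy this inequality. By~\eqref{eq:size}, we have $c_j(x)\le\ceil{s/D}\le|L_j(x)|$, so $X_1,\dots,X_q$ is a $\cT$-schedule.

The last period $P$ satisfies $P<q/N$, and every element used lies between $-D\mu$ and $PD-1$. The number of elements is therefore at most $PD+D\mu\le q/W+D\mu$.
\end{proof}

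Lemmas~\ref{lem:lister} and~\ref{lem:schedule} together give the following.

\begin{cor}\label{cor:reduce}
Let $\cT$, $W$, $\mu$, and $D$ be as in Lemma~\ref{lem:schedule}. If integers $t$, $k$, $a$, and $M$ satisfy
\[ t\ge0,\qquad k\ge a>\nu(\cT)+t,\qquad M\ge\floor{\frac{k+t}W+D\mu}, \]
then $G(k,a,M)$ is not $(k+t)$-paintable.
\end{cor}

With the smallest allowed $M$, the graph has $(1+a/W)k+O(1)$ vertices as $k$ grows. We therefore seek a feasible family with $W>\nu(\cT)+1$.

\section{Construction of the Counterexamples}\label{sec:construction}

The next lemma adds $h+\theta$ to the weight of a feasible family while adding at most $h$ to its packing number. The gain $\theta$ must be less than 1, so we will apply the lemma twice. The bound on the packing number comes from giving complementary lists to pairs of vertices and counting the colors needed. Counts of this kind are classical in list coloring of complete multipartite graphs; see~\cite{EOOS,ERT}.

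\begin{lemma}\label{lem:step}
Let $d$ be a positive integer, let $h=d^2+d-1$, and let $\theta$ be a positive rational number. Let $\cT$ be a feasible family, possibly empty, that uses at most $d(d+2)$ colors and whose weight $W$ and mass $\mu$ satisfy
\begin{equation}\label{eq:room}
\mu+W+\theta(d+3)\le d.
\end{equation}
There is a feasible family $\cT'$ on $2h+d+1$ colors whose weight, mass, and packing number satisfy
\[ W'=W+h+\theta,\qquad \mu'=2h+\mu+W+\theta(d+3),\qquad \nu(\cT')\le\nu(\cT)+h. \]
The weight of each template in $\cT'$ is $1$, $\theta$, or the weight of a template in $\cT$.
\end{lemma}

\begin{proof}
Let $\sigma=2h+d+1$, let $C=[h]$, and let $U=[\sigma]\setminus C$. Since $|U|=h+d+1=d(d+2)$, we can partition $U$ into sets $B_1,\dots,B_{d+2}$ of size $d$. Rename the colors of $\cT$ so that they all lie in $U$. The family $\cT'$ consists of the following templates.
\begin{enumerate}
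\renewcommand{\theenumi}{T\arabic{enumi}}
\item For each $i\in[h]$, the template $P_i$ has the two lists $[i]$ and $[\sigma]\setminus[i]$. Its weight is 1.
\item For each $T\in\cT$, the template $T^+$ has the lists $C\cup L$ for $L\in T$, together with the list $U$. Its weight is $w(T)$.
\item The template $Q$ has the lists $C\cup B_1,\dots,C\cup B_{d+2}$, together with the list $U$. Its weight is $\theta$.
\end{enumerate}
The three types contribute $h$, $W$, and $\theta$ to the weight. They contribute $2h$, $\mu+W$, and $\theta(d+3)$ to the mass.

We first check feasibility. Let $\lambda$ and $\lambda'$ denote the loads of $\cT$ and $\cT'$. The lists $[i]$ have sizes $1,\dots,h$, and their complements have sizes $h+d+1,\dots,2h+d$, with each size occurring once. A list $C\cup L$ in (T2) has size $h+|L|$, each list $C\cup B_i$ has size $h+d$, and $U$ has size $h+d+1$.

\smallskip
\textbf{Case 1:} $\ell\le h$.\\
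Only the lists $[1],\dots,[\ell]$ are counted, so $\lambda'(\ell)=\ell$.

\smallskip
\textbf{Case 2:} $h<\ell<h+d$.\\
The lists counted are $[1],\dots,[h]$ and the lists $C\cup L$ in (T2) with $|L|\le\ell-h$. Since $\cT$ is feasible, $\lambda'(\ell)=h+\lambda(\ell-h)\le\ell$.

\smallskip
\textbf{Case 3:} $\ell\ge h+d$.\\
At most $\ell-h-d$ of the lists $[\sigma]\setminus[i]$ are counted. Even if all other lists are counted,~\eqref{eq:room} gives
\[ \lambda'(\ell)\le(\ell-h-d)+h+(\mu+W)+\theta(d+3)\le\ell. \]

We now bound the packing number. Suppose that there are $\nu(\cT)+h+1$ pairwise disjoint covers of templates in $\cT'$. We may assume that they are subsets of $[\sigma]$. Let $j$ be the number of them that meet $C$, so that $j\le h$.

Each cover that meets $C$ has at least two colors. Indeed, the two lists of $P_i$ are disjoint, and every other template has the list $U$, which is disjoint from $C$.

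A set that avoids $C$ cannot cover any $P_i$. If it covers $T^+$, then it covers $T$, so at most $\nu(\cT)$ of our sets avoid $C$ and cover a template in (T2). Hence at least $h+1-j$ of our sets avoid $C$ and cover $Q$. Each of these meets all of $B_1,\dots,B_{d+2}$ and so has at least $d+2$ colors.

The total number of colors in the covers is therefore at least
\[ 2j+(d+2)(h+1-j)=2h+2+d(h+1-j)\ge2h+d+2>\sigma, \]
a contradiction.
\end{proof}

\begin{ex}\label{ex:base}
Apply Lemma~\ref{lem:step} to the empty family with $d=1$ and $\theta=\frac14$. Here $h=1$, and we obtain the two templates
\[ \bigl\{\{1\},\{2,3,4\}\bigr\}\qquad\text{and}\qquad\bigl\{\{1,2\},\{1,3\},\{1,4\},\{2,3,4\}\bigr\} \]
with weights 1 and $\frac14$. The loads at $1$, $2$, and $3$ are $1$, $\frac74$, and $3$. Every cover contains one of $\{1,2\}$, $\{1,3\}$, $\{1,4\}$, and $\{2,3,4\}$, so no two covers are disjoint. This feasible family has weight $\frac54$, mass 3, and packing number 1.
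\hfill$\blacksquare$
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:step} to the family in Example~\ref{ex:base}, with $d=34$ and $\theta=\frac45$. That family uses four colors, and~\eqref{eq:room} holds because
\[ 3+\tfrac54+\tfrac45\cdot37=33.85\le34. \]
Here $h=1189$, so we obtain a feasible family $\cT$ with
\[ W=\tfrac54+1189+\tfrac45=\frac{23821}{20},\qquad \mu=2378+33.85=\frac{48237}{20},\qquad \nu(\cT)\le1190. \]
Its templates have weights $1$, $\frac14$, and $\frac45$, so we may take $D=20$. By Corollary~\ref{cor:reduce} with $t=0$ and $a=1191$, the graph $G(k,1191,M)$ is not $k$-paintable whenever $k\ge1191$ and
\begin{equation}\label{eq:M}
M\ge\floor{\frac{20k}{23821}}+48237.
\end{equation}
When equality holds in~\eqref{eq:M}, the number of vertices is
\[ k+1191M\le k+\frac{23820}{23821}\,k+1191\cdot48237<\left(2-\frac1{23821}\right)k+6\cdot10^7.\qedhere \]
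\end{proof}

Corollary~\ref{cor:main} follows, since $23821\cdot6\cdot10^7<1.5\cdot10^{12}$ and $1/23821>0.00004$. When $k=1191M$, inequality~\eqref{eq:M} holds for all $M\ge23821\cdot48237$, and hence for all $M\ge1.2\cdot10^9$. Setting $m=M+1$ gives the graphs named after Corollary~\ref{cor:main}.

\section{General Bounds}\label{sec:general}

Further applications of Lemma~\ref{lem:step} make the difference between weight and packing number as large as we like. Each further unit of this difference lets Lister overcome one more token at every vertex.

\begin{thmgeneral}
Let $t$ be a nonnegative integer.
\begin{enumerate}
\item If $k\ge2^{2^{2t+8}}$, then some complete $k$-partite graph $G$ with fewer than $2k$ vertices has $\xp(G)>k+t$.
\item For some $m$, there are infinitely many graphs $G$ with independence number $m$ such that $|V(G)|\le2\chi(G)$ and $\xp(G)>\chi(G)+t$.
\end{enumerate}
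\end{thmgeneral}

\begin{proof}
(1) Let $d_1=3$ and $d_{i+1}=13d_i^2$ for $i\ge1$, and let $h_i=d_i^2+d_i-1$. Let $\cT_0$ be empty. We obtain $\cT_i$ by applying Lemma~\ref{lem:step} to $\cT_{i-1}$ with $d=d_i$ and $\theta=\frac12$. Write $W_i$ and $\mu_i$ for the weight and mass of $\cT_i$.

We check that each application is allowed. For the first,~\eqref{eq:room} reads $3\le3$. Once $\cT_i$ is constructed, it uses $2h_i+d_i+1=2d_i^2+3d_i-1\le3d_i^2$ colors, which is fewer than $d_{i+1}(d_{i+1}+2)$. Also, $W_i\le\mu_i\le2h_i+d_i\le3d_i^2$ by~\eqref{eq:room}. Hence
\[ \mu_i+W_i+\tfrac12(d_{i+1}+3)\le6d_i^2+\tfrac12(13d_i^2+3)\le d_{i+1}, \]
so the next application is allowed as well.

Let $s=2t+4$ and $H=h_1+\dots+h_s$. We have $W_s=H+t+2$ and $\nu(\cT_s)\le H$. Thus the integer $a=W_s-1$ exceeds $\nu(\cT_s)+t$. Let $R=3d_s^2$, so that $t<W_s\le\mu_s\le R$. Since $13d_1=39$ and $13d_{i+1}=(13d_i)^2$, we have $R=\frac3{169}\cdot39^{2^s}$. Using $39^3<2^{16}$, we obtain
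\[ 3R^3<39^{3\cdot2^s}<2^{2^{s+4}}\le k. \]
In particular, $k\ge a$.

All weights in $\cT_s$ are 1 or $\frac12$. Apply Corollary~\ref{cor:reduce} with $D=2$ and $M=\floor{(k+t)/W_s+2\mu_s}$. The graph $G(k,a,M)$ is not $(k+t)$-paintable, and
\[ aM\le(W_s-1)\left(\frac{k+t}{W_s}+2\mu_s\right)\le k-\frac kR+t+2R^2<k-\frac kR+3R^2<k. \]
It therefore has fewer than $2k$ vertices.

\smallskip
(2) The proof of (1) and Lemma~\ref{lem:schedule} provide a family $\cT$, integers $k$ and $a$, and a $\cT$-schedule of length $k+t$ on a set $\Omega$ of size $M$, such that
\begin{equation}\label{eq:keep}
a>\nu(\cT)+t\qquad\text{and}\qquad aM\le k.
\end{equation}
We show that $(k,a)$ can be replaced with $(k+M,a+1)$ without changing $\Omega$.

Form $\cT^*$ by adding one new color $\gamma$ to every list in $\cT$, and then adding a template whose only list is $\{\gamma\}$. Among pairwise disjoint covers of templates in $\cT^*$, at most one contains $\gamma$, and the others cover templates in $\cT$. Hence $\nu(\cT^*)\le\nu(\cT)+1$.

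Insert the $M$ one-element subsets of $\Omega$ at the start of the schedule, assigning the list $\{\gamma\}$ to each. In the rest of the schedule, every count of appearances and every list size grows by exactly 1. We obtain a $\cT^*$-schedule of length $k+M+t$, and~\eqref{eq:keep} holds for $\cT^*$, $k+M$, and $a+1$.

Repeat this operation $i$ times and apply Lemma~\ref{lem:lister}. For every $i\ge0$, the graph $G(k+iM,a+i,M)$ has paint number greater than $k+iM+t$. It has at most $2(k+iM)$ vertices, and its independence number is $M+1$.
\end{proof}

Taking $t=\floor{\frac12\log_2\log_2k}-4$ and applying Theorem~\ref{thm:NRW} gives the following.

\begin{cor}\label{cor:gap}
For every $k\ge2^{256}$, there is a graph $G$ with fewer than $2k$ vertices such that $\chi(G)=\ch(G)=k$ and $\xp(G)>k+\frac12\log_2\log_2k-4$.
\end{cor}

\section{Concluding Remarks}

Let $n(k)$ be the least order of a $k$-chromatic graph that is not $k$-paintable. Theorem~\ref{thm:main} shows that $\limsup n(k)/k\le2-1/23821$. We chose the templates to keep the proof short, and we do not expect this constant to be sharp.

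\begin{question}
Does $n(k)/k$ converge, and if so, to what?
\end{question}

By Corollary~\ref{cor:reduce}, every nonempty feasible family gives $\limsup n(k)/k\le1+(\nu(\cT)+1)/W$. For a fixed family of templates, maximizing $W$ is a linear program, so a search among families on few colors could improve our bound.

Conjecture~\ref{conj} is true for independence number at most 3~\cite{KMZ}, while the large parts in our counterexamples have more than $10^9$ vertices.

\begin{question}
What is the least independence number of a counterexample to Conjecture~\ref{conj}?
\end{question}

Finally, the excess in Corollary~\ref{cor:gap} grows slowly, because each application of Lemma~\ref{lem:step} roughly squares the number of colors. Our results leave room for a version of the conjecture that is approximate in the number of tokens.

\begin{question}
Is $\xp(G)\le(1+o(1))\chi(G)$ for graphs with $|V(G)|\le2\chi(G)$, as $\chi(G)\to\infty$?
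\end{question}

\end{document}
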